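\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newenvironment{mlist}{\list{}{\listparindent 0pt
\itemsep 0pt \parsep 0pt \topsep 2pt}}{\endlist}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\grad}{\operatorname{grad}}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
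\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title{\bf Integrability of geodesic flows on all suborbits of
adjoint orbits and on homogeneous spaces defined by chains of
automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\noindent
Let $\sigma$ be an involutive automorphism of a compact connected Lie
group $G$, let $\tilde G$ be the identity component of its fixed
group, and let $a\in\fg$ satisfy $\sigma(a)=-a$. We prove, with no
further assumption, that the shifted invariants $h(x+\lambda a)$ form
a complete involutive set of invariant functions on the cotangent
bundle of the suborbit $\Ad(\tilde G)(a)$. Hence the geodesic flow of a
normal metric on every real flag manifold is completely integrable by
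real analytic integrals polynomial in momenta. The same method proves
the Bolsinov--Jovanovi\'c conjecture on integrable pairs for all
generalized symmetric spaces, for the fixed groups of all finite
$2$-groups of automorphisms, and for all connected subgroups
normalized by a maximal torus, except when the pair $(E_8,4A_2)$
occurs as a factor. In that case we obtain only complex-valued
integrals.
\end{abstract}

\section*{Introduction}

A bi-invariant Riemannian metric on a compact connected Lie group $G$
induces on each homogeneous space $G/K$ a metric, called normal. We ask
whether its geodesic flow is completely integrable by real analytic
integrals polynomial in momenta. The answer is known to be positive for
symmetric and spherical spaces, spaces of complexity one, Stiefel
manifolds, adjoint orbits, Ledger--Obata spaces and several further
series (see \cite{Th81}, \cite{MS00}, \cite{BJ01}, \cite{BJ04},
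\cite{MP04}, \cite{DGJ09}, \cite{Jo10}, \cite{Jo11}, \cite{LP19}).
Here we treat all suborbits of adjoint orbits, all generalized
symmetric spaces and, up to one exceptional factor, all simply
connected spaces of positive Euler characteristic.

Our starting point is the paper of Mykytyuk~\cite{My16}. Let $\sigma$
be an involutive automorphism of $G$, let $\tilde G$ be the identity
component of its fixed group, and let $\sigma(a)=-a$ for some
$a\in\fg$. The suborbits $\tilde G/\tilde K=\Ad(\tilde G)(a)$ are the
orbits of isotropy representations of symmetric spaces, i.e. the real
flag manifolds. The polynomials $h(x+\lambda a)$, where $h$ is an
invariant of $\fg$, give commuting integrals on
$T^*(\tilde G/\tilde K)$. By \cite[Theorem 2.6]{My16} this set of
integrals is complete provided that a certain bi-Poisson structure,
associated with the orbit $\Ad(G)(a)$, is Kronecker at some point
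tangent to the suborbit. The condition is verified there for the spaces
$SO(n)/\bigl(SO(n_1)\times\cdots\times SO(n_p)\bigr)$ of
Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ09}, \cite{DGJ15}. It
fails in general, for instance for $Sp(n)/Sp(1)^n$ with $n\geqslant3$
(Remark~\ref{re.Sp}). We show that the conclusion holds nevertheless
for every $G$, $\sigma$ and $a$ (Theorem~\ref{th.sub}).

For an arbitrary $G/K$ it suffices to find a complete involutive set
of $G$-invariant functions on $T^*(G/K)$ polynomial in momenta. If such
a set exists, the pair $(G,K)$ is called integrable. Bolsinov and
Jovanovi\'c conjectured that all pairs are integrable
\cite[Conjecture 6.1]{BJ04a}; this is the form which the
Mishchenko--Fomenko conjecture takes for homogeneous spaces. We prove
the following reduction theorem: if $K\subset L\subset G$, where $L$
is a symmetric subgroup of $G$, and $(L,K)$ is integrable, then $(G,K)$
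is integrable (Theorem~\ref{th.chain}). We also prove that $(G,K)$ is
integrable if $K$ is the fixed group of an automorphism of any finite
order (Proposition~\ref{pr.per}). Together these results give the
conjecture for the fixed groups of finite $2$-groups of automorphisms
(Corollary~\ref{co.group}) and for the connected subgroups normalized
by a maximal torus, provided that $(E_8,4A_2)$ is not a factor of the
pair (Theorem~\ref{th.rank}).

The integrals themselves are not new. Shifts of the argument are due to
Mishchenko and Fomenko~\cite{MF78}, and chains of subgroups were used by
Thimm~\cite{Th81}. The polynomials attached to an involution were
introduced by Bogoyavlenskii~\cite{Bo83}, and Mykytyuk~\cite{My84}
proved their completeness at generic points of $\fg$; see
also~\cite{JSV23}. Their analogues for automorphisms of higher order
are studied by Panyushev and Yakimova~\cite{PY21}. However, for a
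homogeneous space one needs completeness on the subspace $\fk^\bot$,
and this subspace may contain no generic point of $\fg$. We avoid this
difficulty by proving that \emph{all} level sets of the integrals,
however singular, are isotropic. This follows from one observation
(Proposition~\ref{pr.poly}):\vskip4pt

\parbox{.9\textwidth}{
if a polynomial $X(t)$ of degree $d$ with coefficients in $\fg^\bbC$
varies in a family with fixed spectrum, then the pull-back of the
Kirillov--Kostant--Souriau form by $X(t)$ is again a polynomial in $t$
of degree at most $d$.}
\vskip4pt

Its proof uses the isotropy of the intersection of an adjoint orbit
with a Borel subalgebra (see \cite[\S3.3]{CG97}) and a reduction to a
Borel subalgebra over a field of power series. We borrow this
combination from Ginzburg's proof that the global nilpotent variety is
Lagrangian~\cite{Gi01}, which was extended to parahoric Hitchin systems
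in~\cite{BKV19}.

We do not settle the conjecture for arbitrary $K$. The limits of the
method are described in Remark~\ref{re.open}.

\section{Definitions, conventions and notation}
\label{s.1}

The groups denoted by $G$, $K$, $L$ are compact Lie groups, not
necessarily connected unless this is stated. All subgroups are closed,
and $G^0$ is the identity component of $G$. We fix an
$\Ad(G)$-invariant scalar product $\langle\cdot,\cdot\rangle$ on $\fg$
and extend it bilinearly whenever scalars are extended. The orthogonal
projection of $x$ to a subspace $V$ is written $x_V$. The algebra of
real $\Ad(G)$-invariant polynomials on $\fg$ is denoted by $I(\fg)$.
The Lie--Poisson bracket on $\fg$ is
$\{f_1,f_2\}(x)=-\langle x,[\grad f_1(x),\grad f_2(x)]\rangle$.

For a subgroup $K\subset G$ put $\fm=\fk^\bot$, and let $A^K_\fm$ be
the algebra of real $\Ad(K)$-invariant polynomials on $\fm$. Its
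elements correspond to the $G$-invariant functions on $T^*(G/K)$
polynomial in momenta. For $x\in\fm^\bbC$ put
$$
\fm(x)=\{y\in\fm^\bbC:[x,y]\in\fm^\bbC\}
=\{y\in\fm^\bbC:\langle y,[\fk,x]\rangle=0\}
$$
and $B_x(y_1,y_2)=-\langle x,[y_1,y_2]\rangle$ for $y_1,y_2\in\fm(x)$.
The gradient of any $f\in A^K_\fm$ at $x$ lies in $\fm(x)$, and the
canonical Poisson bracket of $T^*(G/K)$ takes the form
(\cite{Th81}, \cite[Lemma 3.1]{MP04})
\begin{equation}\label{eq.can}
\{f_1,f_2\}^{\mathrm{can}}(x)
=B_x\bigl(\grad_\fm f_1(x),\grad_\fm f_2(x)\bigr).
\end{equation}
Note that $\langle x,[\fk,\fk^\bbC+\fm(x)]\rangle=0$ for
$x\in\fm^\bbC$. Therefore restriction of $\Ad(K)$-invariant polynomials
from $\fg$ to $\fm$ carries the Lie--Poisson bracket
to~\eqref{eq.can}.

\begin{definition}\label{de.complete}
Let $\cF\subset A^K_\fm\otimes\bbC$ be involutive with respect
to~\eqref{eq.can}, and let $V_x\subset\fm(x)$ be the complex span of
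the vectors $\grad_\fm f(x)$, $f\in\cF$. The set $\cF$ is
{\it complete} if $V_x$ is a maximal isotropic subspace of
$(\fm(x),B_x)$ for all $x$ in a nonempty Zariski open subset of
$\fm^\bbC$. The pair $(G,K)$ is {\it $\bbC$-integrable} if such a set
exists, and {\it integrable} if it can be chosen in $A^K_\fm$.
\end{definition}

Completeness is an equality between generic dimensions, and $\fm$ is
Zariski dense in $\fm^\bbC$. So for real polynomials this is the notion
used in \cite{BJ04a} and \cite{My16}. Its role is explained by the
following known result.

\begin{proposition}\label{pr.BJ}
{\upshape(\cite[Lemma 3]{BJ01}, \cite[Theorem 6.1]{BJ04a})}
Let $G$ be connected and let $\cF\subset A^K_\fm$ be a complete
involutive set. There is a set $\mathcal H(\fg^*)$ of polynomials in the
components of the moment map $T^*(G/K)\to\fg^*$ such that
$\mathcal H(\fg^*)\cup\cF$ is involutive and contains $\dim(G/K)$
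independent functions. Hence every $G$-invariant Hamiltonian commuting
with $\cF$, in particular that of any normal metric, is completely
integrable by real analytic integrals polynomial in momenta.
\end{proposition}

\begin{definition}\label{de.per}
A subgroup $K\subset G$ is {\it periodic} if $\fk$ is the fixed algebra
of an automorphism $\theta$ of $\fg$ of finite order which commutes with
$\Ad(K)$. It is {\it symmetric} if one can take $\theta^2=1$.
\end{definition}

If $K$ is connected, the commutation with $\Ad(K)$ is automatic.

The scalar product serves only to identify $\fg$ with $\fg^*$. Under
this identification $\fm$ is the annihilator of $\fk$, and
$x\mapsto x_\fk$ is restriction of covectors. All the notions of this
section and of subsections~\ref{ss.1}--\ref{ss.3} are defined in terms
of $\fg^*$ and do not depend on the scalar product. The properties of a
pair $(G,K)$ considered below also do not change when $G$ is replaced by
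$G^0K$. After this replacement the automorphism $\theta$ in
Definition~\ref{de.per} normalizes $\Ad(G)$. By averaging, we may
therefore assume that it preserves the scalar product.

\section{Complete integrability of geodesic flows}
\label{s.2}

In this section $\bG$ is the complexification of $G^0$, a connected
reductive algebraic group. We fix a Borel subgroup $\bB\subset\bG$ with
Lie algebra $\fb=\ft^\bbC\oplus\fn$, where $\ft$ is a Cartan subalgebra
of $\fg$ and $\fn=[\fb,\fb]$. Note that $\langle\fb,\fn\rangle=0$.

\subsection{Isospectral elements and the Kirillov form}
\label{ss.1}

By a {\it differential field} we mean a field $F\supset\bbC$ with two
commuting $\bbC$-linear derivations $\partial_1,\partial_2$. Elements
annihilated by both are called {\it constants}. The derivations extend
uniquely to the algebraic closure of $F$, where they still commute, and
an element algebraic over the constants is constant. The subscript $F$
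denotes extension of scalars to $F$. The basic example is the field
$\mathcal M$ of germs of meromorphic functions at $0\in\bbC^2$. An
element of $\fg_{\mathcal M}$ is a two-parameter family of points of
$\fg^\bbC$.

\begin{definition}\label{de.iso}
An element $x\in\fg_F$ is {\it isospectral} if
$\partial_ix=[\xi_i,x]$, $i=1,2$, for some $\xi_1,\xi_2\in\fg_F$. In
this case we put
\begin{equation}\label{eq.omega}
\omega(x)=\langle x,[\xi_1,\xi_2]\rangle
=-\langle\partial_1x,\xi_2\rangle=\langle\partial_2x,\xi_1\rangle\in F.
\end{equation}
\end{definition}

The last two expressions show that $\omega(x)$ does not depend on the
choice of $\xi_1,\xi_2$. Up to sign it is the value of the
Kirillov--Kostant--Souriau form on $\partial_1x,\partial_2x$. We will
use the following properties.
\begin{mlist}
\item[(a)] Isospectrality and $\omega(x)$ do not change under extension
of the differential field, since the equations for $\xi_i$ are linear.
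\item[(b)] If $x\in\fl_F$ for a subalgebra $\fl\subset\fg$, they are
the same for $\fl$ as for $\fg$, since $\xi_i$ may be replaced by
$(\xi_i)_\fl$.
\item[(c)] If $c\ne0$ is a constant and $z$ lies in the center of
$\fg$, then $cx+z$ is isospectral if and only if $x$ is, and
$\omega(cx+z)=c\,\omega(x)$.
\item[(d)] $\omega(\theta x)=\omega(x)$ for each orthogonal automorphism
$\theta$ of $\fg$.
\end{mlist}

Let $x$ be isospectral, $g\in\bG(F)$ and $\eta_i=g^{-1}\partial_ig$.
Then $\partial_i(\Ad g(x))=\Ad g([\xi_i+\eta_i,x])$. Hence $\Ad g(x)$ is
isospectral, and expanding
$\langle x,[\xi_1+\eta_1,\xi_2+\eta_2]\rangle$ we get
\begin{equation}\label{eq.gauge}
\omega(\Ad g(x))=\omega(x)-\langle\partial_1x,\eta_2\rangle
+\langle\partial_2x,\eta_1\rangle+\langle x,[\eta_1,\eta_2]\rangle .
\end{equation}

The second part of the next lemma is the classical isotropy of the
intersection of an orbit with $\fb$, in the form in which we need it.

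\begin{lemma}\label{le.borel}
Let $F$ be a differential field and $x\in\fg_F$.
\begin{mlist}
\item[{\upshape(1)}] $x$ is isospectral if and only if $h(x)$ is
constant for all $h\in I(\fg)$.
\item[{\upshape(2)}] If $x$ is isospectral and $x\in\fb_F$, then
$\omega(x)=0$.
\end{mlist}
\end{lemma}
\begin{proof}
By (a) we may assume that $F$ is algebraically closed. Then so is its
field of constants $C$.

(1) If $x$ is isospectral, then
$\partial_ih(x)=\langle\grad h(x),[\xi_i,x]\rangle=0$. Conversely,
suppose that $h(x)\in C$ for all $h\in I(\fg)$. Every $\bG$-invariant
polynomial is integral over $I(\fg)\otimes\bbC$, so its value at $x$
also lies in $C$. Thus $x$ belongs to a fiber of the adjoint quotient
which is defined over $C$. By Kostant's theorem~\cite{Ko63}, over $C$
this fiber is a finite union of orbits. This decomposition persists
over $F$, so the orbit of $x$ contains a point of $\fg_C$. Every element
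of $\fg_C$ is conjugate to an element of $\fb_C$. Therefore
\begin{equation}\label{eq.const}
x=\Ad g(y),\qquad g\in\bG(F),\quad y\in\fb_C .
\end{equation}
Since $\partial_iy=0$, the element $y$ is isospectral with
$\omega(y)=0$. Hence $x$ is isospectral.

(2) First we show that
\begin{equation}\label{eq.B}
\omega(\Ad b(v))=\omega(v)\quad\text{for all isospectral } v\in\fb_F
\text{ and all } b\in\bB(F).
\end{equation}
An invariant takes the same value on $v$ as on its component in
$\ft_F$, and the polynomials on $\ft$ are integral over the invariants.
So this component is constant, and $\partial_iv\in\fn_F$. Moreover
$\eta_i=b^{-1}\partial_ib\in\fb_F$ and $[\eta_1,\eta_2]\in\fn_F$. Since
$\langle\fb,\fn\rangle=0$, formula~\eqref{eq.gauge} gives~\eqref{eq.B}.

Now write $x$ as in~\eqref{eq.const} and use the Bruhat decomposition
$g=b_1wb_2$, where $b_1,b_2\in\bB(F)$ and $w\in\bG(\bbC)$. The elements
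$x'=\Ad b_1^{-1}(x)$ and $y'=\Ad b_2(y)$ lie in $\fb_F$, and
$x'=\Ad w(y')$ with $\partial_iw=0$. By \eqref{eq.B}
and~\eqref{eq.gauge},
$\omega(x)=\omega(x')=\omega(y')=\omega(y)=0$.
\end{proof}

\subsection{Isospectral polynomials in a parameter}
\label{ss.2}

Let $F$ be a differential field. We extend the derivations to $F(t)$ by
$\partial_it=0$. For $c\in F$ and $u=t-c$ they extend further to the
field of Laurent series $F((u))$ by the formula
\begin{equation}\label{eq.der}
\partial_i=\partial_i'-(\partial_ic)\frac{d}{du},
\end{equation}
where $\partial_i'$ differentiates the coefficients. These extensions
commute.

\begin{lemma}\label{le.local}
Let $F$ be algebraically closed, and let $X\in\fg_F[[u]]$ be
isospectral over $F((u))$. Then $\omega(X)\in F[[u]]$. If $c$ is
constant, then $X|_{u=0}$ is isospectral and
$\omega(X)|_{u=0}=\omega(X|_{u=0})$.
\end{lemma}
\begin{proof}
The field of Puiseux series $E=\bigcup_NF((u^{1/N}))$ is algebraically
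closed, and~\eqref{eq.der} makes it a differential field. Let
$\cO=\bigcup_NF[[u^{1/N}]]$ be its valuation ring. Choose $g\in\bG(E)$
with $\Ad g^{-1}(X)\in\fb_E$. The variety $\bG/\bB$ is projective, so
its $E$-point $g\bB$ is an $\cO$-point. The bundle $\bG\to\bG/\bB$ is
Zariski locally trivial and $\cO$ is local, so this point lifts to
$\bG(\cO)$. Thus there is $k\in\bG(\cO)$ with $\Ad k(X)\in\fb_E$. By
Lemma~\ref{le.borel}(2) and~\eqref{eq.gauge},
\begin{equation}\label{eq.reg}
\omega(X)=\langle\partial_1X,\eta_2\rangle
-\langle\partial_2X,\eta_1\rangle-\langle X,[\eta_1,\eta_2]\rangle,
\qquad\eta_i=k^{-1}\partial_ik .
\end{equation}
We have $\eta_i=\eta_i'-(\partial_ic)\nu$, where
$\eta_i'=k^{-1}\partial_i'k$ has coefficients in $\cO$ and
$\nu=k^{-1}dk/du$ has order $>-1$ in $u$. Since $[\nu,\nu]=0$, the
commutator $[\eta_1,\eta_2]$ also has order $>-1$. The series $X$ and
$\partial_iX$ have order $\geqslant0$. Hence $\omega(X)$ has order
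$>-1$. But $\omega(X)\in F((u))$ by (a), so $\omega(X)\in F[[u]]$.

Let $c$ be constant. Then $\partial_i=\partial_i'$ commutes with the
residue map $\cO\to F$, which we denote by a subscript $0$. The values
$h(X_0)=h(X)_0$ are constant, so $X_0$ is isospectral by
Lemma~\ref{le.borel}(1). Since $\Ad k_0(X_0)\in\fb_F$,
formula~\eqref{eq.reg} holds also for $X_0$ and $k_0$. Its right-hand
side is the residue of the right-hand side for $X$ and $k$.
\end{proof}

\begin{proposition}\label{pr.poly}
Let $X(t)\in\fg_F[t]$ have degree at most $d$. Suppose that for each
$h\in I(\fg)$ all coefficients of the polynomial $h(X(t))$ are constant.
Then $X(t)$ is isospectral over $F(t)$, and $P(t)=\omega(X(t))$ is a
polynomial of degree at most $d$. For each $c\in\bbC$ the element $X(c)$
is isospectral and $\omega(X(c))=P(c)$.
\end{proposition}
\begin{proof}
We may assume that $F$ is algebraically closed. By
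Lemma~\ref{le.borel}(1), $X(t)$ is isospectral, so $P(t)\in F(t)$ is
defined. By Lemma~\ref{le.local} this rational function has no pole at
any $c\in F$, and it has the stated values for $c\in\bbC$. Now put
$u=1/t$. The element $u^dX(1/u)$ is a polynomial in $u$. By (c) it is
isospectral and $\omega(u^dX(1/u))=u^dP(1/u)$. By Lemma~\ref{le.local}
this function is regular at $u=0$. Hence $\deg P\leqslant d$.
\end{proof}

\subsection{A criterion of completeness and reducing sets}
\label{ss.3}

Let $K\subset G$ and $\cF\subset A^K_\fm\otimes\bbC$. A {\it level
family} of $\cF$ at a point $x_0\in\fm^\bbC$ is a germ of a holomorphic
map $(\bbC^2,0)\to(\fm^\bbC,x_0)$ along which all functions of $\cF$ are
constant. We regard it as an element of $\fg_{\mathcal M}$.

\begin{lemma}\label{le.crit}
An involutive set $\cF\subset A^K_\fm\otimes\bbC$ is complete if and
only if there is a nonempty Zariski open subset $U\subset\fm^\bbC$ such
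that each level family $x$ of $\cF$ at a point of $U$ is isospectral
and has $\omega(x)=0$.
\end{lemma}
\begin{proof}
In both directions we may shrink $U$. So assume that $\dim V_x$ and the
rank of $\ad x$ are constant on $U$. Let $T_x$ be the orthogonal
complement of $V_x$ in $\fm^\bbC$. By the constant rank theorem the
level sets of $\cF$ in $U$ are manifolds with tangent spaces $T_x$. The
spaces $[\fg^\bbC,x]$ form a holomorphic vector bundle over $U$. Hence
a level family $x(s)$ at a point of $U$ is isospectral if and only if
$\partial_ix(s)\in[\fg^\bbC,x(s)]$ for all small $s$. In that case
$\xi_1,\xi_2$ can be chosen holomorphic, and $\omega(x)$ can be
computed pointwise by~\eqref{eq.omega}.

Put $W_x=V_x+\fk^\bbC$. Then $[W_x,x]\subset\fm^\bbC$, and the
orthogonal complement of $[W_x,x]$ in $\fm^\bbC$ is
$$
V_x^B=\{y\in\fm(x):B_x(y,V_x)=0\}\supset V_x .
$$
Completeness means that $V_x^B=V_x$ for generic $x$.

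Suppose that $V_x^B=V_x$ on $U$. Then $[W_x,x]=T_x$. Thus at every
point of a level family we have $\partial_ix=[\xi_i,x]$ with
$\xi_i\in W_x$. So the family is isospectral, and
$\omega(x)=-\langle\partial_1x,\xi_2\rangle=0$ because $T_x\bot W_x$.

Conversely, suppose that the condition on level families holds, and let
$x_0\in U$ and $y\in V_{x_0}^B$. Then $[y,x_0]\in T_{x_0}$. For any
$v\in T_{x_0}$ there is a level family with $\partial_1x(0)=v$ and
$\partial_2x(0)=[y,x_0]$. Evaluating $\omega(x)=0$ at $s=0$ gives
$\langle v,y\rangle=0$. Hence $y\bot T_{x_0}$, i.e. $y\in V_{x_0}$.
\end{proof}

\begin{definition}\label{de.red}
A set $\cF$ of $\Ad(K)$-invariant complex polynomials on $\fg$ is
{\it reducing} for the pair $(G,K)$ if
\begin{mlist}
\item[(1)] $\cF$ is involutive with respect to the Lie--Poisson bracket;
\item[(2)] whenever $F$ is a differential field, $x\in\fg_F$ and $f(x)$
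is constant for all $f\in\cF$, the elements $x$ and $x_\fk$ are
isospectral and $\omega(x)=\omega(x_\fk)$.
\end{mlist}
\end{definition}

Condition (2) involves no genericity assumption on $x$. This is why
reducing sets can be restricted to subspaces.

\begin{proposition}\label{pr.red}
Let $K\subset L\subset G$ and $\fp=\fm\cap\fl$. Suppose that $\cF_1$ is
reducing for $(G,L)$ and that $\cF_2\subset A^K_\fp\otimes\bbC$ is a
complete involutive set for $(L,K)$. Then the restrictions of the
functions of $\cF_1$ to $\fm$, together with the functions $f(x_\fp)$,
$f\in\cF_2$, form a complete involutive set for $(G,K)$. In particular,
if $\cF$ is reducing for $(G,K)$, then $\cF|_\fm$ is a complete
involutive set.
\end{proposition}
\begin{proof}
The functions $f(x_\fp)$ are $\Ad(K)$-invariant on $\fg$, and their
gradients lie in $\fl^\bbC$. They commute with $\cF_1$, because
$\langle x,[\grad f_1(x),\fl]\rangle=0$ for an $\Ad(L)$-invariant
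function $f_1$. For $x\in\fm$ we have $x_\fl=x_\fp$. Hence the bracket
of two of them at $x$ equals the bracket of the corresponding elements
of $\cF_2$ at $x_\fp$, which is zero. Thus the whole set is involutive.

Let $U_2\subset\fp^\bbC$ be the open set given for $\cF_2$ by
Lemma~\ref{le.crit}, and let $U\subset\fm^\bbC$ be its preimage under
the projection. Let $x$ be a level family of the whole set at a point
of $U$. Then $x_\fl=x_\fp$ is a level family of $\cF_2$ at a point of
$U_2$, so $\omega(x_\fl)=0$. Since $\cF_1$ is reducing, $x$ is
isospectral and $\omega(x)=\omega(x_\fl)=0$. Now apply
Lemma~\ref{le.crit}. The last assertion is the case $L=K$, $\fp=0$.
\end{proof}

\subsection{Adjoint orbits and their suborbits}
\label{ss.4}

In this subsection $G$ is connected and $K$ is the stabilizer of an
element $a\in\fg$. Then $K$ is connected, $a$ lies in the center of
$\fk$, and $\ad a$ is invertible on $\fm$. Let $\cF_a$ be the set of
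coefficients of the polynomials $h(x+ta)$, $h\in I(\fg)$, with respect
to $t$.

\begin{proposition}\label{pr.shift}
The set $\cF_a$ is reducing for $(G,K)$.
\end{proposition}
\begin{proof}
The set $\cF_a$ consists of $\Ad(K)$-invariant functions and is
involutive by~\cite{MF78}. Let $x\in\fg_F$ be such that all $f(x)$,
$f\in\cF_a$, are constant. We may assume that $F$ is algebraically
closed. By Proposition~\ref{pr.poly}, $x$ is isospectral and
$\omega(x+ta)=\omega(x)+tP_1$ for some $P_1\in F$. Putting $u=1/t$ and
using (c), we get
\begin{equation}\label{eq.inf}
\omega(a+ux)=P_1+u\,\omega(x).
\end{equation}

We compute the left-hand side in another way. Conjugation by
$\exp(u^j\zeta)$, $\zeta\in\fm_F$, $j\geqslant1$, does not change the
terms of order $<j$ of a series $a+O(u)$, and it adds $[\zeta,a]$ to the
coefficient of $u^j$. Since $\ad a$ is invertible on $\fm$, we can
remove the $\fm$-components of the coefficients one after another. This
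gives an element
$g=\cdots\exp(u^2\zeta_2)\exp(u\zeta_1)$ of $\bG(F[[u]])$ such that
$$
\Ad g(a+ux)=a+uz,\qquad z\in\fk_F[[u]],\quad z|_{u=0}=x_\fk .
$$
Both $g^{-1}\partial_ig$ and $\partial_i(a+ux)$ are $O(u)$. Hence
by~\eqref{eq.gauge}, $\omega(a+uz)=\omega(a+ux)+O(u^2)$. Since $a$ is
central in $\fk$, properties (b) and (c) show that $z$ is isospectral
and $\omega(a+uz)=u\,\omega(z)$. By Lemma~\ref{le.local}, $x_\fk$ is
isospectral and $\omega(z)=\omega(x_\fk)+O(u)$. Therefore
$$
\omega(a+ux)=u\,\omega(x_\fk)+O(u^2).
$$
Comparison with~\eqref{eq.inf} gives $\omega(x)=\omega(x_\fk)$.
\end{proof}

We now pass to the setting of~\cite{My16}. Let $\sigma$ be an
involutive automorphism of $G$. We use the same letter for its
differential, which we assume to be orthogonal. Let
$\fg=\tilde\fg\oplus\fg'$ be the decomposition into the eigenspaces for
$+1$ and $-1$, let $\tilde G$ be the connected subgroup with Lie algebra
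$\tilde\fg$, and let $a\in\fg'$. Then $\sigma$ preserves $\fk$ and
$\fm$. Put $\tilde K=\tilde G\cap K$ and $\tilde\fm=\fm\cap\tilde\fg$,
so that $\tilde\fg=\tilde\fk\oplus\tilde\fm$. Consider the set
$$
\cF(\fg,\tilde\fm)=\{h(\,\cdot+\lambda a)|_{\tilde\fm}:
h\in I(\fg),\ \lambda\in\bbR\}\subset A^{\tilde K}_{\tilde\fm}.
$$
For $b\in\fg'$ in the center of $\fk$, the operator
$\varphi_{a,b}=(\ad a|_\fm)^{-1}\circ\ad b$ on $\fm$ is symmetric,
commutes with $\Ad(K)$ and preserves $\tilde\fm$. It defines the
Hamiltonian
$\tilde H_{a,b}(x)=\frac12\langle x,\varphi_{a,b}(x)\rangle$,
$x\in\tilde\fm$. For $b=a$ this is the Hamiltonian of the normal metric.

\begin{theorem}\label{th.sub}
For every compact connected group $G$, every involutive automorphism
$\sigma$ and every $a\in\fg'$, the set $\cF(\fg,\tilde\fm)$ is a
complete involutive subset of $A^{\tilde K}_{\tilde\fm}$. The geodesic
flows of all normal metrics on $\tilde G/\tilde K$ and the flows of all
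the Hamiltonians $\tilde H_{a,b}$ are completely integrable by means of
the real analytic integrals
$\mathcal H(\tilde\fg^*)\cup\cF(\fg,\tilde\fm)$, which are polynomial in
momenta.
\end{theorem}
\begin{proof}
We show that $\cF_a|_{\tilde\fg}$ is reducing for $(\tilde G,\tilde K)$.
Involutivity is known (\cite{MF78}, \cite[Lemma 2.5]{My16}), and we
recall the argument. The linear span of $\cF_a$ is stable under
$\sigma$, since $h(\sigma x+ta)=(h\circ\sigma)(x-ta)$. For
$f\in\cF_a$ the function $\frac12(f+f\circ\sigma)$ has the same
restriction to $\tilde\fg$ as $f$, and its gradient at points of
$\tilde\fg$ lies in $\tilde\fg$. These functions commute on $\fg$, so
their restrictions commute on $\tilde\fg$.

For $x\in\tilde\fg_F$ we have $x_\fk=x_{\tilde\fk}$. Hence condition
(2) of Definition~\ref{de.red} follows from Proposition~\ref{pr.shift}
and (b). By Proposition~\ref{pr.red} the set $\cF_a|_{\tilde\fm}$ is
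complete. It has the same linear span as $\cF(\fg,\tilde\fm)$.

By~\eqref{eq.can}, the bracket $\{f,\tilde H_{a,b}\}^{\mathrm{can}}(x)$
is the derivative of $f$ at $x$ along the vector
$[x,\varphi_{a,b}(x)]\in\tilde\fm$. This vector equals
$[x+\lambda a,\varphi_{a,b}(x)+\lambda b]$, so the derivative of
$h(\,\cdot+\lambda a)$ along it vanishes. It remains to apply
Proposition~\ref{pr.BJ}.
\end{proof}

\begin{remark}\label{re.Sp}
In \cite[Theorem 2.6]{My16} the completeness of $\cF(\fg,\tilde\fm)$ is
proved under the hypothesis that $\tilde\fm$ meets the set
$O^{\mathrm{Kr}}(\fm)$ of Kronecker points. Take $G=U(2n)$,
$\tilde G=Sp(n)$, $n\geqslant3$, and let $a$ have $n$ distinct
eigenvalues of multiplicity two. Then
$\tilde G/\tilde K=Sp(n)/Sp(1)^n$ and $\fk=\mathfrak u(2)^n$. The
centralizer in $\fk$ of a generic element of $\fm$ is the center of
$\fg$ \cite[\S2.7]{My16}. The space $\fk\cap\fg'$ is the center of $\fk$
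and contains no regular element of $\fk$. By
\cite[Proposition 2.10]{My16}, the set
$O^{\mathrm{Kr}}(\fm)\cap\tilde\fm$ is therefore empty. So that
hypothesis is not necessary for completeness.
\end{remark}

\subsection{Automorphisms of finite order}
\label{ss.5}

Let $K\subset G$ be a periodic subgroup, defined by an orthogonal
automorphism $\theta$ with $\theta^m=1$, $m\geqslant2$. Put
$\varepsilon=e^{2\pi i/m}$. Let $\fg_j\subset\fg^\bbC$ be the eigenspace
of $\theta$ for the eigenvalue $\varepsilon^j$, and let $x_j$ be the
component of $x$ in $\fg_j$. Thus $x_0=x_\fk$. Put
$$
\phi_t(x)=x_0+tx_1+\cdots+t^{m-1}x_{m-1},
$$
and let $\cF_\theta$ be the set of coefficients of the polynomials
$h(\phi_t(x))$ with respect to $t$, where $h\in I(\fg)$ is homogeneous.

\begin{proposition}\label{pr.per}
The set $\cF_\theta$ is reducing for $(G,K)$. For $m=2$ it consists of
real polynomials. For every $m$ the set $\cF_\theta|_\fm$ is stable
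under complex conjugation, and the pair $(G,K)$ is integrable.
\end{proposition}
\begin{proof}
Since $\Ad(K)$ commutes with $\phi_t$, the set $\cF_\theta$ consists of
$\Ad(K)$-invariant functions. Its involutivity is proved
in~\cite[\S2]{PY21}, and we include the short argument. The transpose
$\psi_t$ of $\phi_t$ acts on $\fg_{-j}$, $0\leqslant j<m$, as
multiplication by $t^j$. For fixed $x$ and $t\ne0$ put
$$
\beta_t(\xi,\eta)=\langle\phi_t(x),[\psi_t^{-1}\xi,\psi_t^{-1}\eta]\rangle .
$$
Let $\xi\in\fg_{-i}$ and $\eta\in\fg_{-j}$ with $0\leqslant i,j<m$. Then
$\beta_t(\xi,\eta)$ equals $\langle x,[\xi,\eta]\rangle$ if $i+j<m$, and
$t^{-m}\langle x,[\xi,\eta]\rangle$ otherwise. Thus
$\beta_t=\beta'+t^{-m}\beta''$, where $\beta'$ and $\beta''$ do not
depend on $t$. The gradient of $h\circ\phi_t$ at $x$ is
$\psi_t\grad h(\phi_t(x))$, and it lies in the kernel of $\beta_t$. So
the gradients of $h\circ\phi_t$ and $h'\circ\phi_s$ are orthogonal with
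respect to both $\beta_t$ and $\beta_s$. If $t^m\ne s^m$, they are
therefore orthogonal with respect to $\beta_1$, i.e. the two functions
commute. Hence their coefficients commute.

Let $x\in\fg_F$ be such that all $f(x)$, $f\in\cF_\theta$, are constant.
By Proposition~\ref{pr.poly}, $P(t)=\omega(\phi_t(x))$ is a polynomial
of degree less than $m$. Since
$\theta\phi_c(x)=\phi_{\varepsilon c}(x)$, property (d) gives
$P(\varepsilon c)=P(c)$ for all $c\in\bbC$. Hence $P$ does not depend
on $t$, and
$$
\omega(x)=P(1)=P(0)=\omega(x_\fk).
$$
Thus $\cF_\theta$ is reducing. For $m=2$ the map $\phi_t$ is real.

Finally, let $x\in\fm$. Then $x_0=0$ and $\overline{x_j}=x_{m-j}$ for
$0<j<m$. For $h$ of degree $d$ and real $t\ne0$ we get
$$
\overline{h(\phi_t(x))}=h\Bigl(\sum_{j=1}^{m-1}t^{m-j}x_j\Bigr)
=t^{md}\,h(\phi_{1/t}(x)).
$$
So on $\fm$ the conjugate of the coefficient of $t^k$ is the coefficient
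of $t^{md-k}$. The real and imaginary parts of the functions of
$\cF_\theta|_\fm$ therefore have the same complex span as these
functions. By Proposition~\ref{pr.red} they form a complete involutive
set.
\end{proof}

\subsection{Reduction theorem}
\label{ss.6}

\begin{theorem}\label{th.chain}
Let $G=L_0\supset L_1\supset\cdots\supset L_r\supset K$ be a chain of
subgroups.
\begin{mlist}
\item[{\upshape(1)}] If each $L_j$ is symmetric in $L_{j-1}$ and the
pair $(L_r,K)$ is integrable, then $(G,K)$ is integrable. This applies,
in particular, if $K$ is periodic in $L_r$.
\item[{\upshape(2)}] If each $L_j$ is periodic in $L_{j-1}$ and
$(L_r,K)$ is $\bbC$-integrable, then $(G,K)$ is $\bbC$-integrable.
\end{mlist}
\end{theorem}
\begin{proof}
By Proposition~\ref{pr.per} each pair $(L_{j-1},L_j)$ has a reducing
set, and in case (1) this set is real. Apply Proposition~\ref{pr.red}
to the triples $K\subset L_j\subset L_{j-1}$ for $j=r,r-1,\dots,1$. A
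periodic subgroup $K\subset L_r$ gives an integrable pair by
Proposition~\ref{pr.per}.
\end{proof}

Any pair known to be integrable, for example one of complexity zero or
one~\cite{MS00}, can be used as the last link $(L_r,K)$. For connected
groups the theorem reduces the conjecture to the pairs in which $K$ lies
in no proper connected symmetric subgroup of $G$.

\begin{corollary}\label{co.group}
Let $\Gamma$ be a finite group of automorphisms of $G$, and let $K$ be
an open subgroup of the fixed group $G^\Gamma$. If $\Gamma$ has a normal
$2$-subgroup with cyclic quotient, then $(G,K)$ is integrable. In
particular, this holds if $\Gamma$ is cyclic or a $2$-group. If $\Gamma$
is solvable, then $(G,K)$ is $\bbC$-integrable.
\end{corollary}
\begin{proof}
In the first case there is a series
$1=\Gamma_0\lhd\Gamma_1\lhd\cdots\lhd\Gamma_r\lhd\Gamma$ in which
$\Gamma_j/\Gamma_{j-1}$ has order two and $\Gamma/\Gamma_r$ is cyclic.
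Put $L_j=G^{\Gamma_j}$. The generator of $\Gamma_j/\Gamma_{j-1}$ acts
on $L_{j-1}$ with fixed group $L_j$, so $L_j$ is symmetric in
$L_{j-1}$. In the same way $K$ is periodic in $L_r$. For a solvable
group use a subnormal series with cyclic quotients.
\end{proof}

\subsection{Integrable geodesic flows on spaces of positive Euler
characteristic}
\label{ss.7}

We use the following form of the theorem of Borel and de
Siebenthal~\cite{BS49}. Let $\mathfrak s$ be a maximal proper subalgebra
of a compact simple Lie algebra, and suppose that $\mathfrak s$ is
semisimple of maximal rank. Then the root lattice of $\mathfrak s$ has
prime index $p$ in the root lattice of the whole algebra, and
$\mathfrak s$ is the fixed algebra of an automorphism of order $p$. The
cases with $p$ odd are
\begin{equation}\label{eq.list}
\begin{gathered}
G_2\supset A_2,\qquad F_4\supset2A_2,\qquad E_6\supset3A_2,\qquad
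E_7\supset A_2+A_5,\\
E_8\supset A_8,\qquad E_8\supset A_2+E_6,\qquad E_8\supset2A_4 .
\end{gathered}
\end{equation}

\begin{theorem}\label{th.rank}
Let $G$ be connected, and let $K$ be a connected subgroup normalized by
a maximal torus of $G$. Then $(G,K)$ is $\bbC$-integrable. If no simple
ideal of $\fg$ of type $E_8$ meets $\fk$ in a subalgebra of type
$4A_2$, then $(G,K)$ is integrable, and the geodesic flow of every
normal metric on $G/K$ is completely integrable by real analytic
integrals polynomial in momenta.
\end{theorem}
\begin{proof}
Let $\ft$ be the Lie algebra of the torus and put $\hat\fk=\fk+\ft$.
Every subalgebra containing $\ft$ is the Lie algebra of a closed
connected subgroup. Choose a chain of connected subgroups
$G=L_0\supset\cdots\supset L_r=L$ with $\hat\fk\subset\fl$, in which
each term is a proper symmetric subgroup of the preceding one, and which
cannot be extended. Let $\fz$ be the center of $\fl$ and let $\fl_i$ be
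its simple ideals. Since $\ft\subset\hat\fk$, we have
$$
\fl=\fz\oplus\bigoplus_i\fl_i,\qquad
\hat\fk=\fz\oplus\bigoplus_i\fk_i,\qquad\fk_i=\hat\fk\cap\fl_i ,
$$
and $\fk_i$ has maximal rank in $\fl_i$.

Let $Q_i\supset Q_i'$ be the root lattices of $\fl_i$ and $\fk_i$.
Suppose that there is a nontrivial homomorphism
$\chi:Q_i/Q_i'\to\{\pm1\}$. Multiply each root space $\fl_i^\alpha$ by
$\chi(\alpha)$, and leave $\ft$ and the other ideals fixed. This defines
a nontrivial involution of $\fl$ which fixes $\hat\fk$, so the chain can
be extended. Hence no such $\chi$ exists, i.e. $Q_i/Q_i'$ is finite of
odd order. In particular, $\fk_i$ is semisimple. Since
$\fk\supset[\hat\fk,\hat\fk]$, it follows that
$$
\fk=\fz_0\oplus\bigoplus_i\fk_i,\qquad\fz_0\subset\fz .
$$

Join $\fl_i$ to $\fk_i$ by a chain of subalgebras, each maximal in the
preceding one. All of them are semisimple of maximal rank, and all the
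indices of the root lattices are odd. Each step therefore replaces one
simple ideal according to the list~\eqref{eq.list}. The only simple
ideal on the right of an inclusion in this list which also occurs on the
left is $E_6$. So for each $i$ one of the following holds:
\begin{mlist}
\item[(i)] $\fk_i=\fl_i$, or $(\fl_i,\fk_i)$ is in the
list~\eqref{eq.list};
\item[(ii)] the chain is $E_8\supset A_2+E_6\supset4A_2$.
\end{mlist}

Suppose that (i) holds for all $i$. Then $\fk_i$ is the fixed algebra of
an automorphism $\theta_i$ of $\fl_i$ of order $1$, $3$ or $5$. Let
$\theta$ be equal to $\theta_i$ on $\fl_i$, to $1$ on $\fz_0$, and to
$-1$ on the orthogonal complement of $\fz_0$ in $\fz$. Its fixed algebra
is $\fk$, so $K$ is periodic in $L$. By Theorem~\ref{th.chain}(1) the
pair $(G,K)$ is integrable, and Proposition~\ref{pr.BJ} applies.

Suppose that (ii) holds for some $i$. No irreducible root system other
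than $E_8$ contains a subsystem of type $E_8$. Hence $\fl_i$ is an ideal
of $\fg$, and it meets $\fk$ in a subalgebra of type $4A_2$. Let
$L'\subset L$ be the connected subgroup obtained by replacing every such
$\fl_i$ with the intermediate subalgebra $A_2+E_6$. Then $L'$ is periodic
in $L$ and, as above, $K$ is periodic in $L'$. By
Theorem~\ref{th.chain}(2) the pair $(G,K)$ is $\bbC$-integrable.
\end{proof}

By the Hopf--Samelson theorem, $G/K$ has positive Euler characteristic
exactly when $K$ has maximal rank. If $G/K$ is simply connected, then
$K$ is connected. Thus Theorem~\ref{th.rank} gives the complete
integrability of the normal metrics on every simply connected
homogeneous space of a compact connected group which has positive Euler
characteristic and no factor $E_8/4A_2$.

\begin{remark}\label{re.open}
Complex conjugation maps $\cF_\theta$ to $\cF_{\theta^{-1}}$. These two
sets have the same span on $\fm$, but for $m\geqslant3$ they need not
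have the same span on $\fg$. For this reason our construction of real
integrals allows an automorphism of order greater than two only in the
last link of a chain. The pair $(E_8,4A_2)$ requires two links of order
three, and we do not know whether it is integrable. The method also
gives nothing for a maximal connected subgroup which is not periodic,
such as the principal $SO(3)$ in $G_2$. The conjecture of Bolsinov and
Jovanovi\'c in its full generality remains open.
\end{remark}

\end{document}
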